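# Squashed-sphere partition functions: the holographic formula and the cubic term in all odd dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bueno, Cano, Hennigar and Mann conjectured that the squashed-sphere free energy of a holographic conformal field theory (CFT) is given by the bulk Lagrangian evaluated on an auxiliary AdS space. We prove this formula, at finite squashing and finite couplings, for all single-function Taub-NUT theories in every odd boundary dimension. We also show that its functional form survives in an arbitrary higher-derivative gravity, to all orders in the couplings. For general CFTs we then obtain the term cubic in the squashing in every odd dimension, which proves the conjectured five-dimensional expression. In three dimensions we give the cubic term in closed form for an arbitrary deformation of the metric.

---

The free energy $F=-\log|Z|$ of an odd-dimensional CFT depends only on the conformal class of the background. The simplest nontrivial family of backgrounds in $d=2k+1$ dimensions is

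$$ds^2=g_{\rm FS}+(1+\varepsilon)\,\sigma^2 ,\tag{1}$$

where $g_{\rm FS}$ is the Fubini-Study metric on $\mathbb{CP}^k$ and $\sigma$ is the Hopf one-form. They are normalized so that $\varepsilon=0$ is the unit sphere. For every CFT, $F'(0)=0$ and [1,4–6]

$$F''(0)=(-1)^k\,\frac{\pi^{d+1}(d-1)^2}{2\,d!}\,C_T ,\tag{2}$$

where $C_T$ normalizes the stress-tensor two-point function.

Two conjectures were made in [1]. The first is a formula for the whole function $F(\varepsilon)$ in higher-curvature holography. It was narrowed in [2] to theories whose Taub-NUT solutions involve a single function [3], and its support has come from examining particular families of theories.

The second states that $F'''(0)=\pi^4C_Tt_4/630$ in $d=3$, where $t_2$ and $t_4$ are the energy-flux parameters [10,11]. Parmentier and Bobev recently established it [6], and it has since been used to compute three-point data in vector models [7]. They left open the cubic term for general deformations of $\mathbb S^3$. A five-dimensional analogue was conjectured in [2].

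In this letter we prove the holographic formula (Theorem 1) and extend it to general higher-derivative theories (Theorem 2). We then find $F'''(0)$ in all odd dimensions (Theorem 3) and the full cubic term on $\mathbb S^3$ (Theorem 4). The longer proofs are in the Supplement.

**Higher-order gravities and NUT saddles:** Consider the $(d+1)$-dimensional Lagrangian

$$\mathcal L=\frac1{16\pi G}\Big[\frac{d(d-1)}{L^2}+R+\sum_{p\ge2}\alpha^{p-1}\mathcal R_p\Big].\tag{3}$$

Here $\mathcal R_p$ is any parity-even polynomial invariant with $2p$ derivatives, built from the Riemann tensor and its covariant derivatives. Let $\mathcal L(\chi)$ be the value of (3) on AdS with sectional curvature $-\chi$. The vacuum $\chi_0$, denoted $f_\infty/L^2$ in [1], is a zero of

$$\Upsilon(\chi)\equiv\mathcal L(\chi)-\frac{2\chi}{d+1}\mathcal L'(\chi).$$

We write the NUT fillings of (1) as

$$ds^2=n^2\Big[N^2U\sigma^2+\frac{dy^2}{U}+u\,g_{\rm FS}\Big],\qquad u\equiv y^2-1,\quad y\ge1.\tag{4}$$

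The functions $U(y)$ and $N(y)$ are smooth, and positive for $y>1$. We call them *admissible* if they obey the usual boundary conditions. At the nut, $U=u+O(u^2)$ and $N=1+O(u)$, which makes (4) a smooth metric on the ball. At infinity,

$$\frac U{y^2}=s+\text{even}+\frac m{y^{d}}+O(y^{-d-1}),\qquad N=1+\text{even}+O(y^{-d-1}),\tag{5}$$

with $s>0$. Throughout, "even" means a polynomial in the inverse square of the variable, with no constant term, and remainders are stable under $y\partial_y$.

The boundary metric has $1+\varepsilon=s$, and the asymptotic curvature is $-s/n^2$. Solutions therefore satisfy $n^2=(1+\varepsilon)/\chi_0$. The renormalized action $I$ is the finite part of $-\int\!\sqrt g\,\mathcal L$ with a Fefferman-Graham cutoff; boundary terms add nothing finite (Supplement A). On a solution, $I$ is the free energy of the NUT saddle.

Let $\mathcal E_{00}$ and $\mathcal E_{11}$ be the orthonormal components of the field equations along $dy$ and $\sigma$. We call a theory *single-function* if

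$$\mathcal E_{00}=\mathcal E_{11}\quad\text{identically in }U\text{ when }N=1.\tag{6}$$

This is the Taub-NUT version of the generalized quasi-topological condition. With the Bianchi identity, it collapses the field equations to one equation for $U$, as happens for the theories of [2,3]. Every Lovelock theory satisfies it (Supplement A).

**The holographic formula and its extension:** Define $c_d\equiv(-1)^k\pi^{(d+2)/2}/\Gamma[\tfrac{d+2}2]$.

**Theorem 1.** *In a single-function theory, every admissible solution with $N=1$ has*

$$F(\varepsilon)=c_d\,\frac{\mathcal L(\chi)}{\chi^{(d+1)/2}},\qquad \chi=\frac{\chi_0}{1+\varepsilon}.\tag{7}$$

This is the formula proposed in [1]. The proof explains the auxiliary AdS space. Condition (6) allows us to deform $U$ without changing the action, even though the deformation changes the asymptotic curvature. We can therefore replace the solution by $U=u$, which is pure AdS of radius $n=\chi^{-1/2}$.

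Second-order linearized equations, the hypothesis first suggested in [1], are not enough. Adding a Weyl-cubed term to four-dimensional Einstein gravity changes neither those equations nor $\mathcal L(\chi)$, but it changes $F'''(0)$ (Supplement D). Related failures were noted in [2,15]. The following statement needs no restriction on the theory.

**Theorem 2.** *For any Lagrangian (3), the Einstein NUT metric has a unique admissible deformation solving the field equations as a formal series in $\alpha$. Its free energy is (7), with $\mathcal L(\chi)$ replaced by*

$$\mathcal L_{\rm eff}(\chi)=\frac1{16\pi G}\sum_{j\ge0}\alpha^jP_{j+1}(\chi,L^{-2}),\tag{8}$$

*where $P_{j+1}$ is a homogeneous polynomial of degree $j+1$.*

Thus, at each derivative order, finitely many Taylor coefficients at the round sphere fix the NUT free energy for all $\varepsilon>-1$.

**Cubic order for general CFTs:** We now leave holography and make the standard assumptions of conformal perturbation theory. The first three metric variations of $F$ at the round sphere are distributions, given at separated points by stress-tensor correlators. They obey the non-anomalous Weyl and diffeomorphism Ward identities. Finally, $F$ does not depend on the orientation, as holds in unitary or parity-invariant theories.

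Under these assumptions the cubic term is a linear function of $C_T$, $C_Tt_2$ and $C_Tt_4$. This principle was used for $d=3$ in [6], and its quadratic counterpart appears in [8]. Supplement C checks that contact terms do not spoil it. Our contribution is to determine the coefficients.

**Theorem 3.** *For any such CFT in odd $d\ge3$,*

$$\frac{F'''(0)}{F''(0)}=d-3+\frac{(d-2)(d-3)}{2d(d-1)}\,t_2+\frac{2(d-2)(d^3+d^2-10d-8)}{(d^2-1)\,d\,(d+2)(d+4)}\,t_4 .\tag{9}$$

*Proof.* By linearity and (2), the ratio is an affine function of $t_2$ and $t_4$, so three examples fix it. Equation (7) gives $F'\propto(1+\varepsilon)^k\,\Upsilon(\chi)$, and hence

$$\frac{F'''(0)}{F''(0)}=d-3-\frac{\chi_0\Upsilon''(\chi_0)}{\Upsilon'(\chi_0)}.\tag{10}$$

Einstein gravity has $t_2=t_4=0$ and $\Upsilon''=0$, which fixes the constant.

For $d\ge5$, Gauss-Bonnet gravity has $\Upsilon\propto1-f+\lambda f^2$ with $f=L^2\chi$, and [11]

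$$t_4=0,\qquad t_2=\frac{4\lambda f_\infty}{1-2\lambda f_\infty}\,\frac{d(d-1)}{(d-2)(d-3)} .$$

This fixes the coefficient of $t_2$. In $d=3$ that structure is absent.

The free conformal scalar has $t_2=0$ and $t_4=(d^2-1)/2$ [9–11]. In Supplement C we find that it has

$$\frac{F'''(0)}{F''(0)}=\frac{2(d^4+d^3-11d^2-6d+8)}{d(d+2)(d+4)}.\tag{11}$$

Subtracting $d-3$ and dividing by $(d^2-1)/2$ gives the last coefficient. ∎

For $d=3$, (9) equals $-t_4/210$, in agreement with [1,6]. For $d=5$ it gives

$$F'''(0)=\frac{2\pi^6}{15}C_T\Big[1+\frac3{40}t_2+\frac{23}{630}t_4\Big],$$

which is the conjecture of [2]. There the coefficient $23/630$ was inferred from quartic gravities, so the agreement is an independent check.

In three dimensions we can treat every deformation. Order by order, Weyl transformations and diffeomorphisms bring a metric near the round one $\bar g$ to the form $\bar g\,e^{h}$, with $h$ transverse and traceless. Expand $h=\sum_\lambda h_\lambda$ in eigentensors of $(\operatorname{curl}h)_{ab}=\epsilon_{bcd}\nabla_ch_{ad}$, whose eigenvalues are $\lambda=\pm3,\pm4,\dots$ Put $\omega=|\lambda|$. For three modes, let $S_1,S_2,S_3$ be the elementary symmetric polynomials in $\omega_1,\omega_2,\omega_3$.

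**Theorem 4.** *For any such CFT in $d=3$,*

$$\begin{aligned}F[\bar ge^h]=F(0)&-\frac{\pi^2C_T}{192}\sum_\lambda\omega(\omega^2-1)\int_{\mathbb S^3}\operatorname{tr}h_\lambda^2\\&-\frac{\pi^2C_T}{1152}\sum_{\lambda_1,\lambda_2,\lambda_3}\big(K_E-16\,t_4K_W\big)\int_{\mathbb S^3}\operatorname{tr}(h_{\lambda_1}h_{\lambda_2}h_{\lambda_3})+O(h^4),\end{aligned}\tag{12}$$

*where the sum is over ordered triples and*

$$K_E=\frac{(\lambda_1+\lambda_2+\lambda_3)^2-1}{S_1^2-1}\,\big(S_1^3-S_1S_2-S_3-3S_1\big).$$

*The kernel $K_W$ vanishes unless the three $\lambda_i$ have the same sign, in which case*

$$K_W=\frac{\prod_i\omega_i(\omega_i^2-1)}{(S_1^2-1)(S_1^2-9)(S_1^2-25)} .$$

The quadratic term is known [6,12]. The kernel $K_E$ is the AdS counterpart of the Einstein no-boundary three-point coefficient of [13], and the flat limits of both kernels are those of Maldacena and Pimentel [14]. To our knowledge, the kernel $K_W$ and the resulting formula for a general CFT are new.

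**Final comments:** Theorems 2 and 3 combine into a statement at finite squashing. Through six-derivative order, (8) is a cubic polynomial in $\chi$. In any theory (3), the four numbers $F(0),C_T,t_2,t_4$ therefore determine the whole NUT free energy to that order. In $d=3$,

$$F(\varepsilon)=F(0)-\frac{\pi^4C_T}{6}\,\varepsilon^2\Big[1-\frac{t_4}{630}\,\frac{\varepsilon}{1+\varepsilon}\Big]+O(\alpha^3).$$

It was also proposed in [1] that $\chi_0\Upsilon''/\Upsilon'=a_{(d)}t_2+b_{(d)}t_4$, with $b_{(d\ge5)}$ left undetermined. Comparing (9) with (10) proves this relation for single-function theories in all odd $d$, to all orders in $\alpha$. The constant $b_{(d)}$ is minus the coefficient of $t_4$ in (9).

We have not addressed when the NUT solution exists at finite coupling, or when it dominates over bolts. Nor have we treated the phase of $Z$ in parity-violating theories.

---

# Supplementary Information

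## A. Proof of Theorem 1

**Asymptotics.** Put $A=N\sqrt U$ and $B=\sqrt u$, and let a dot denote $\sqrt U\partial_y$. Consider a parity-even local scalar built from the metric (4) and the unit normal to the surfaces of constant $y$. It is a polynomial in

$$\dot A/A,\qquad \dot B/B,\qquad A^2/B^4,\qquad 1/B^2\tag{13}$$

and their dot derivatives. The same holds for $\mathcal E_{00}$ and $\mathcal E_{11}$.

Express (13) through $U/y^2$, $N$ and their $y\partial_y$ derivatives. The remaining explicit dependence on $y$ is a series in $y^{-2}$. Its leading term is the value on the planar metric $n^2(N^2Ud\tau^2+dy^2/U+y^2d\vec x^{\,2})$. By (5), each of our quantities has an expansion

$$\text{const}+\text{even}+c\,y^{-d}+O(y^{-d-1}),\tag{14}$$

where $c$ is found by linearizing around planar AdS with $\delta U=my^{2-d}$.

This perturbation is the linearized Einstein black brane. Around AdS, the Bianchi identities reduce the linear variation of any curvature scalar, or of any mixed two-index curvature tensor, to the linearized Einstein equations and their derivatives. Hence $c=0$ for $\mathcal L$, $\mathcal E_{00}$ and $\mathcal E_{11}$.

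**The cutoff.** The inverse Fefferman-Graham coordinate $w$ obeys $d\log w=\sqrt{s/U}\,dy$, so

$$y=w\Big[1+\text{even}-\frac{m}{2sd}\,w^{-d}+O(w^{-d-1})\Big].\tag{15}$$

The relative $w^{-d}$ corrections to the induced metric are $(d-1)m/(sd)$ along the fibre and $-m/(sd)$ along each base direction. They are traceless, so by rotation invariance they drop out of scalar boundary densities. Since $d$ is odd, Gibbons-Hawking terms and counterterms then have no finite part.

By (14), $\int_1^{y_c}Nu^k\mathcal L\,dy$ consists of odd positive powers of $y_c$, a constant $J$, and decaying terms. The leading power is $\mathcal L(s/n^2)\,y_c^d/d$. Inserting (15) gives

$$I=-\Omega_d\,n^{d+1}\Big[J-\frac m{2sd}\,\mathcal L(s/n^2)\Big],\qquad\Omega_d=\frac{2\pi^{k+1}}{k!}.\tag{16}$$

So far the theory is arbitrary.

**Deforming $U$.** Now assume (6), set $N=1$ and fix $n$. Admissible functions $U$ form a convex set and define smooth metrics on a fixed ball. The bulk term in the variation of the action is proportional to $(\mathcal E_{11}-\mathcal E_{00})\,\delta U/U$, which vanishes. Stokes' theorem then gives

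$$\delta\int_1^{y_c}u^k\mathcal L\,dy=\Theta(y_c),$$

with no contribution from the nut. The flux $\Theta$ is $y^d$ times an expression of the type considered above, linear in $\delta U/y^2$ and its derivatives.

Choose an admissible $U_*$ with the same $s$ and the same even terms as $U$, but with $m=0$. We move from $u$ to $U_*$, and then to $U$, along straight segments.

On the first segment, neither the metric function nor its variation has a mass term. Thus $\Theta=y^d[\text{const}+\text{even}+O(y^{-d-1})]$, which has no finite part. Since $U=u$ is AdS of radius $n$,

$$J[U_*]=J[u]=-\mathcal L(n^{-2})\int_0^1(y^2-1)^kdy=-\frac{c_d}{\Omega_d}\,\mathcal L(n^{-2}).$$

On the second segment, $\delta U=my^{2-d}+O(y^{1-d})$, so $\Theta$ tends to its value on planar AdS. On that background,

$$\delta\mathcal L=-\frac{\mathcal L'(s/n^2)}{d(d+1)}\,\delta R+\sum_{i\ge1}\gamma_i\nabla^{2i}\delta R,\qquad n^2y^{d-1}\delta R=-(y^{d-1}\delta U)'',$$

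for some constants $\gamma_i$. The first coefficient is fixed by varying the AdS radius. Therefore

$$\Theta=\frac{\mathcal L'(s/n^2)}{d(d+1)n^2}\,(y^{d-1}\delta U)'+(\text{derivatives of }\delta R).$$

The mass term has $\delta R=0$, so $J[U]-J[U_*]=m\mathcal L'(s/n^2)/[d(d+1)n^2]$. Substituting in (16), we obtain the off-shell identity

$$I[U]=c_d\,n^{d+1}\mathcal L(n^{-2})+\Omega_d\,n^{d+1}\frac m{2sd}\,\Upsilon(s/n^2).$$

On a solution $s/n^2=\chi_0$, so the last term vanishes and (7) follows. ∎

**Lovelock theories.** Let $a,b$ be base indices. For $N=1$,

$$n^2R_{0a0b}=n^2R_{1a1b}=\Big(\frac U{u^2}-\frac{yU'}{2u}\Big)\delta_{ab}.$$

The only other components with an index $0$ or $1$ are $R_{0101}$, $R_{01ab}$ and $R_{0a1b}=-R_{1a0b}$. The last two are proportional to the Kähler form. The Riemann tensor is thus invariant under rotations of the $01$ plane, and so is any tensor built algebraically from it. This gives (6) for every Lovelock theory.

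## B. Proof of Theorem 2

Put $\kappa=n^2/L^2$ and $\beta=\alpha/n^2$. After extracting a factor $n^{d-1}/G$, the reduced action depends only on these two parameters. Varying $U$ and $N$ gives

$$\begin{aligned}yuN'+N(1-N^2)&=u^2X,\\ yuU'+U\big[(d-2)y^2+3N^2-2\big]-(d+1)u-d\kappa u^2&=u^2Y.\end{aligned}$$

Up to constants, $X$ and $Y$ are the higher-derivative parts of $N(\mathcal E_{11}-\mathcal E_{00})/U$ and $\mathcal E_{11}$. The remaining field equation follows from the Bianchi identity.

Expand in powers of $\beta$. At zeroth order,

$$N_0=1,\qquad U_0=u+d(\kappa-1)\frac y{u^k}\int_1^y\frac{u^{k+1}}{y^2}\,dy .$$

At order $\beta^j$ the equations integrate to

$$N_j=-\frac u{y^2}\int_y^\infty yX_j\,dy,\qquad U_j=\frac y{u^k}\int_1^y\frac{u^{k+1}}{y^2}\,Y_j\,dy.\tag{17}$$

Here $X_j$ and $Y_j$ are the coefficients of $\beta^j$ in

$$X+\frac{3(N-1)^2+(N-1)^3}{u^2}\qquad\text{and}\qquad Y-\frac{3U(N^2-1)}{u^2}.$$

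The first involves only lower orders, and the second also involves $N_j$. The homogeneous solutions $u/y^2$ and $y/u^k$ violate the boundary conditions, which proves uniqueness.

**Admissibility.** We argue by induction on $j$. At the nut, isotropy gives $\mathcal E_{00}=\mathcal E_{11}$, so $X_j$ is smooth and $N_j=O(u)$. Then $Y_j$ is smooth and $U_j=O(u^2)$.

At infinity, we use (14) with $c=0$, and the fact that $\mathcal E_{00}=\mathcal E_{11}$ on AdS. This gives

$$y^2X_j=\text{even}+O(y^{-d-1}),\qquad Y_j=\text{const}+\text{even}+O(y^{-d-1}).$$

The integrals (17) then reproduce (5), with no logarithms.

**Degrees.** The formal shift $\sigma\to\sigma+i\,dy/(NU)$ of the fibre coordinate turns the bracket in (4) into

$$N^2U\sigma^2+2iN\sigma\,dy+u\,g_{\rm FS}.$$

This metric and its inverse are polynomial in $U$. Hence $\mathcal R_p$ is a polynomial in $U$ and its derivatives. Rescaling $U$ in (13) shows that its degree is at most $p$. Its contributions to $X$ and $Y$ thus have degrees at most $p-1$ and $p$, and they carry a factor $\beta^{p-1}$.

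The integral operators in (17) do not depend on $\kappa$. By induction, $N_j$ and $U_j$ are polynomials in $\kappa$ of degrees at most $j$ and $j+1$. The coefficients of $\beta^j$ in $m$ and in $Gn^2J$ then have degree at most $j+1$.

The remaining factor in (16) is $Gn^2\mathcal L(\chi_0)/s=G\mathcal L(\chi_0)/\chi_0$, which is a series in $\alpha/L^2=\beta\kappa$. We conclude that

$$I=\frac{n^{d-1}}G\sum_j\beta^jQ_j(\kappa),\qquad\deg Q_j\le j+1.$$

Setting $\chi=n^{-2}$ gives (8). ∎

## C. Contact terms and the free scalar

**Linearity.** At separated points, the parity-even two- and three-point functions of the stress tensor are linear in $(C_T,C_Tt_2,C_Tt_4)$, with $t_2$ absent in $d=3$ [9,11]. This classification uses only conformal symmetry and the Ward identities. It remains to show that a functional obeying our assumptions, with vanishing correlators at separated points, has vanishing Taylor terms $F_2$ and $F_3$.

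The conformal group acts linearly on $g-\bar g$, so each Taylor term is invariant under it. Rotation and Weyl invariance give $F_1=0$.

In stereographic coordinates, a kernel supported where all its points coincide consists, by scaling, of exactly $d$ derivatives of delta functions. It has an even number of indices and $d$ is odd, so it changes sign under $x\to-x$. It must therefore vanish. In particular $F_2=0$, and the Ward identity then says that the kernel of $F_3$ is conserved, including at coincident points.

Consider that kernel in the region $x_3\ne x_1,x_2$. The conformal group is transitive on $x_3$, so the kernel is determined by its restriction to $x_3=\infty$. The restriction depends only on $x_1-x_2$, is supported at the origin, and has degree $-d$. It is thus a constant tensor times $\delta^d(x_1-x_2)$, and conservation forces this tensor to vanish. Only support at $x_1=x_2=x_3$ remains, which we have excluded. Hence $F_3=0$.

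**The scalar spectrum.** Consider harmonics of degree $\ell$ and Hopf charge $q$. Put

$$\nu=\ell+k,\qquad\Lambda=\nu^2-\tfrac14,\qquad V=q^2+\tfrac{d-2}4 .$$

The scalar curvature of (1) is $(d-1)(d-\varepsilon)$. The conformal Laplacian therefore has eigenvalues

$$\Lambda-\frac{\varepsilon q^2}{1+\varepsilon}-\frac{d-2}4\,\varepsilon=\Lambda-\varepsilon V+\varepsilon^2q^2-\varepsilon^3q^2+\dots$$

The number of harmonics of degree $\ell$ is $D(\nu)=\frac2{(2k)!}\prod_{j=0}^{k-1}(\nu^2-j^2)$. Let $\langle\cdot\rangle$ denote the average over them. The coefficients of $\varepsilon^2$ and $\varepsilon^3$ in $F=\frac12\log\det$ are the zeta-regularized sums

$$\begin{aligned}F_2&=\frac12\sum_\nu D\,\Big\langle\frac{q^2}\Lambda-\frac{V^2}{2\Lambda^2}\Big\rangle,\\ F_3&=\frac12\sum_\nu D\,\Big\langle-\frac{q^2}\Lambda+\frac{Vq^2}{\Lambda^2}-\frac{V^3}{3\Lambda^3}\Big\rangle.\end{aligned}\tag{18}$$

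**Moments.** Counting harmonic polynomials on $\mathbb C^{k+1}$ gives

$$\sum_\ell t^\ell D\,\langle e^{iq\theta}\rangle=\frac{1-t^2}{(1-2t\cos\theta+t^2)^{k+1}}.$$

This is the Poisson kernel of $\mathbb S^d$. So $\psi=\langle e^{iq\theta}\rangle$ is a zonal harmonic, obeying $\psi''+(d-1)\cot\theta\,\psi'+C\psi=0$ with $C=\Lambda-d(d-2)/4$. Expanding in $\theta$,

$$\langle q^2\rangle=\frac Cd,\qquad\langle q^4\rangle=\frac{3C-2(d-1)}{d+2}\langle q^2\rangle,$$

$$\langle q^6\rangle=\frac{[15C-20(d-1)]\langle q^4\rangle+8(d-1)\langle q^2\rangle}{3(d+4)} .$$

**The sums.** Each summand $f(\nu)$ in (18) is thus an even rational function. It vanishes at $\nu=0,\dots,k-1$ and has poles of order at most three at $\nu=\pm\frac12$. Its expansion at large $\nu$ has no $1/\nu$ term, so zeta regularization acts term by term on its polynomial part.

Let $\tilde f$ be the sum of the pole parts. Using $\zeta(0)=-\frac12$, $\zeta(-2j)=0$ for $j\ge1$, and $f(0)=0$, the regularized sum equals $\frac12\sum_{\nu\in\mathbb Z}\tilde f(\nu)$. Poles of odd order cancel in this sum, while $\sum_{\mathbb Z}(\nu-\frac12)^{-2}=\pi^2$. The result is $\pi^2$ times the coefficient of $(\nu-\frac12)^{-2}$ in $f$.

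At $\nu=\frac12$, the formulas above give

$$\langle V\rangle=0,\qquad\langle V^2\rangle=\frac{(d-1)(d-2)}8,\qquad\langle V^3\rangle=-d\,\langle V^2\rangle,$$

$$\partial_\nu\langle V^3\rangle=\frac{(d-1)(15d^3+36d^2-28d-16)}{8d(d+2)(d+4)},\qquad\frac{D'}D=\frac{2(d-1)}{d-2}.$$

Since $\Lambda=\delta(1+\delta)$ with $\delta=\nu-\frac12$, we find

$$F_2=-\frac{\pi^2}4D\langle V^2\rangle,\qquad F_3=\frac{\pi^2}2D\Big[\langle V^2\rangle-\frac13\partial_\nu\langle V^3\rangle-\frac13\langle V^3\rangle\Big(\frac{D'}D-3\Big)\Big],$$

all evaluated at $\nu=\frac12$. Therefore

$$\frac{F'''(0)}{F''(0)}=\frac{3F_3}{F_2}=-6+\frac{2d(d-4)}{d-2}+\frac{2(15d^3+36d^2-28d-16)}{d(d-2)(d+2)(d+4)},$$

which simplifies to (11).

## D. Proof of Theorem 4

By Supplement C, two independent functionals suffice in $d=3$. As in the flat-space calculation of [14], we use the Einstein action and the integral of the cubed Weyl tensor. Both are evaluated on the Einstein filling of unit AdS radius, which exists for metrics near the round one [16].

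**The boundary curvature.** Let $v=h/2$, and use the coframe obtained by acting with $e^v$ on a round coframe. The volume form is unchanged. Write the spin connection as the round one plus a tensor, solve the torsion-free condition, and integrate by parts. This gives

$$\int R[\bar ge^h]=\int\Big[2\operatorname{tr}e^v+\tfrac12(\operatorname{tr}M)^2-\operatorname{tr}M^2\Big],\qquad M=(\operatorname{curl}e^v)\,e^v .$$

Denote curl by a prime. Then $M=v'+v'v+\frac12(v^2)'+O(v^3)$, where $v'$ is symmetric and traceless. Since curl is self-adjoint, the integrand through cubic order can be replaced by

$$6+\operatorname{tr}\Big[v^2-v'^2+\tfrac13v^3-2vv'v'-v^2v''\Big].$$

Symmetrizing over modes,

$$\begin{aligned}\int(R-6)=&-\frac14\sum(\omega^2-1)\int\operatorname{tr}h_\lambda^2\\&-\frac1{24}\sum\big[(\lambda_1+\lambda_2+\lambda_3)^2-1\big]\int\operatorname{tr}(h_{\lambda_1}h_{\lambda_2}h_{\lambda_3})+O(h^4).\end{aligned}\tag{19}$$

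**Einstein gravity.** Take the bulk metric $d\rho^2+\sinh^2\!\rho\;\bar ge^H$ with $H=\sum\phi_\omega(\rho)h_\lambda$. A dot now denotes $\partial_\rho$. The extrinsic curvature enters the action only through $\operatorname{tr}(\partial_\rho e^H\partial_\rho e^{-H})$, which is even in $H$. Hence

$$16\pi G\,\Delta I=\int d\rho\int_{\mathbb S^3}\Big[\tfrac14\sinh^3\!\rho\,\operatorname{tr}\dot H^2-\sinh\rho\,\big(R[\bar ge^H]-6\big)\Big]+O(h^4).\tag{20}$$

Let $t=\tanh^2(\rho/2)$ and $a=(\omega-1)/2$. The regular linearized solution with $\phi_\omega(\infty)=1$ is

$$\phi_\omega=t^a\,[1+a(1-t)],\qquad\sinh^2\!\rho\;\dot\phi_\omega=(\omega^2-1)\,t^{\omega/2}.\tag{21}$$

With this profile, our metric has the exact boundary value and differs from the true filling by $O(h^2)$. Both metrics have Fefferman-Graham expansions with no linear term and a traceless cubic term. The boundary term in the variation between them therefore has no finite part. By stationarity, their renormalized actions agree up to $O(h^4)$.

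The quadratic coefficient in (20) is the finite part of $\frac14\sinh^3\!\rho\,\phi_\omega\dot\phi_\omega$, which is $-\frac14\omega(\omega^2-1)$.

For the cubic term, let $b_1,b_2,b_3$ be the elementary symmetric polynomials in $a_1,a_2,a_3$. Then

$$\sinh\rho\,\prod_i\phi_{\omega_i}\,d\rho=2\,d\Big[\frac{t^{b_1+1}}{1-t}\Big]+2t^{b_1}\big[b_2+b_3(1-t)\big]dt .$$

The finite part of $1/(1-t)=(1+\cosh\rho)/2$ is $\frac12$. The radial integral is therefore

$$-2b_1-1+\frac{2b_2}{b_1+1}+\frac{2b_3}{(b_1+1)(b_1+2)}=-\frac{S_1^3-S_1S_2-S_3-3S_1}{S_1^2-1}.$$

Together with (19) and $1/(16\pi G)=\pi^2C_T/48$, this gives (12) at $t_4=0$.

**The Weyl-cubed functional.** The integral $\int\!\sqrt g\,W_{ab}{}^{cd}W_{cd}{}^{ef}W_{ef}{}^{ab}$ converges and depends only on the boundary conformal class. It starts at cubic order, so only the linearized Weyl tensor is needed. Its electric and magnetic parts are

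$$-\frac{\partial_\rho(\sinh^2\!\rho\,\dot H)}{2\sinh^2\!\rho}\qquad\text{and}\qquad\frac{\operatorname{curl}\dot H}{2\sinh\rho}.$$

By (21), the mode $h_\lambda$ contributes

$$(-\omega,\ \lambda)\times\frac{(\omega^2-1)\,t^{\omega/2}}{2\sinh^3\!\rho}\,h_\lambda$$

to these two parts. It is thus self-dual or anti-self-dual, according to the sign of $\lambda$.

The cubed Weyl tensor is a sum of a self-dual cube and an anti-self-dual cube, so only modes of equal sign couple. Their radial integral, with $r=\sqrt t$, is

$$\int_0^\infty\frac{t^{S_1/2}\,d\rho}{\sinh^6\!\rho}=\frac1{32}\int_0^1r^{S_1-6}(1-r^2)^5dr=\frac{120}{(S_1^2-1)(S_1^2-9)(S_1^2-25)} .$$

The cubic kernel is therefore a nonzero multiple of $K_W$. This functional has $C_T=0$, so it supplies the $C_Tt_4$ structure, up to one universal constant.

**Normalization.** The metric (1) is conformal to $\bar ge^h$ with $h=\tau\operatorname{diag}(-\frac13,-\frac13,\frac23)$ and $e^\tau=1+\varepsilon$. This is a single mode with $\omega=3$, for which $K_E=432$ and $K_W=3/70$. Equation (12) becomes

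$$F-F(0)=-\frac{\pi^4C_T}6\Big[\tau^2+\Big(1-\frac{t_4}{630}\Big)\tau^3\Big]+O(\tau^4).$$

Since $\varepsilon^2=\tau^2+\tau^3+O(\tau^4)$, this agrees with Theorem 3, which fixes the factor $16$ in (12). ∎

## References

[1] P. Bueno, P. A. Cano, R. A. Hennigar and R. B. Mann, *Universality of squashed-sphere partition functions*, arXiv:1808.02052.

[2] P. Bueno, P. A. Cano, R. A. Hennigar, V. A. Penas and A. Ruipérez, *Partition functions on slightly squashed spheres and flux parameters*, arXiv:2001.10020.

[3] P. Bueno, P. A. Cano, R. A. Hennigar and R. B. Mann, *NUTs and bolts beyond Lovelock*, arXiv:1808.01671.

[4] N. Bobev, P. Bueno and Y. Vreys, *Comments on squashed-sphere partition functions*, arXiv:1705.00292.

[5] X. Zhang, *Partition functions on squashed seven-spheres and holography*, arXiv:2211.13516.

[6] K. Parmentier and N. Bobev, *CFTs on squashed spheres and the thermal effective action*, arXiv:2606.30716.

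[7] Y. Guo and Z. Li, *1/N corrections to ⟨TJJ⟩ and ⟨TTT⟩ in the critical O(N) vector and Gross–Neveu–Yukawa models*, arXiv:2611.07394.

[8] N. M. Møller and B. Ørsted, *Rigidity of conformal functionals on spheres*, arXiv:0902.4067.

[9] H. Osborn and A. Petkou, *Implications of conformal invariance in field theories for general dimensions*, arXiv:hep-th/9307010.

[10] D. M. Hofman and J. Maldacena, *Conformal collider physics: energy and charge correlations*, arXiv:0803.1467.

[11] A. Buchel, J. Escobedo, R. C. Myers, M. F. Paulos, A. Sinha and M. Smolkin, *Holographic GB gravity in arbitrary dimensions*, arXiv:0911.4257.

[12] S. Fischetti and T. Wiseman, *On universality of holographic results for (2+1)-dimensional CFTs on curved spacetimes*, arXiv:1707.03825.

[13] *No-boundary graviton correlators and unitarity*, arXiv:2612.18844.

[14] J. Maldacena and G. L. Pimentel, *On graviton non-Gaussianities during inflation*, arXiv:1104.2846.

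[15] F.-Y. Chen and H. Lü, *Holographic three-point functions from higher curvature gravities in arbitrary dimensions*, arXiv:2311.05307.

[16] C. R. Graham and J. M. Lee, *Einstein metrics with prescribed conformal infinity on the ball*, Adv. Math. 87 (1991) 186.
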